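# A Square-Root Meta-Theorem for Graph Modification with Disk Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Golovach, Inamdar, Saurabh and Zehavi proposed modifying a disk graph by scaling $k$ of its disks. They gave parameterized algorithms for three target classes and asked for meta-theorems. We prove one with square-root running time.

Let $\varphi$ be any sentence of first-order logic with disjoint-paths predicates. On disk graphs of bounded degree, a cheapest way of shrinking or deleting $k$ disks so that $\varphi$ holds can be found in deterministic time $2^{O(\sqrt k)}n^{O(1)}$. Consequently, for every fixed shrinking factor and every proper minor-closed target class, the shrinking problem can be solved in this time on *all* unit disk graphs. The proof also covers vertex and edge deletion in planar graphs. In contrast, no such theorem holds for expanding disks, even with running time $2^{O(k^{1-\varepsilon})}n^{O(1)}$, unless FPT = W[1].

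## 1 Introduction

A graph modification problem asks whether $k$ operations can give a graph a prescribed property. When the graph is the intersection graph of disks, as in a wireless network, the natural operations act on the disks themselves. Fomin, Golovach, Inamdar, Saurabh and Zehavi [10] began the parameterized study of *scaling*.

For unit disks that may be shrunk to a fixed radius $\alpha$, their running times are, up to polynomial factors, $2^{O(\sqrt k)}$ for reaching an edgeless graph, $k^{O(\sqrt k)}$ for reaching a forest, and $k^{O(k^{3/4})}$ for staying connected. They proposed studying other targets, with meta-theorems as the eventual goal. This suggests the following question.

> Which properties can be reached by scaling $k$ disks in time $2^{O(\sqrt k)}n^{O(1)}$?

The usual route to such a bound is bidimensionality [8], where a large grid minor settles the instance. For a target such as planarity, however, both yes-instances and no-instances can contain arbitrarily large grids. We take a different route.

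> For shrinking on disk graphs of bounded degree, the bound holds for every property expressible in first-order logic with disjoint paths. For expanding, it fails unless FPT = W[1].

### 1.1 Meta-Theorems and Subexponential Algorithms

Depian and Sommer [9] solve scaling to any polynomial-time recognizable class in time $2^{O(k^2)}n^{O(k)}$, even when the new radii range over an interval. They also give an FPT algorithm for cluster graphs.

For vertex deletion, Lokshtanov, Panolan, Saurabh, Xue and Zehavi [15] recently obtained time $2^{\widetilde O(k^{2/3})}n^{O(1)}$ on induced-minor-free graphs, for MSO-definable targets of *bounded treewidth*. Their inputs are more general than ours, whereas our targets may have unbounded treewidth. Pattern covering [11, 17] gives square-root exponents, with polylogarithmic losses, for finding small patterns in planar and minor-free graphs. Our constraint concerns the entire modified graph.

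The logic that we use was introduced in [26]. Its model-checking problem is FPT on minor-free graphs [13] and on topological-minor-free graphs [25]. Applying these results to modification problems puts $k$ into the formula, and gives no subexponential bound.

### 1.2 Problem Definitions

The logic $\mathsf{FO{+}dp}$ extends first-order logic on vertex-colored graphs by the predicates $\mathsf{dp}_d(x_1,y_1,\dots,x_d,y_d)$. Such a predicate states that there are $d$ vertex-disjoint paths, the $i$-th joining $x_i$ to $y_i$. The logic expresses acyclicity, $c$-connectivity, and the exclusion of a fixed subgraph, induced subgraph, minor or topological minor [26]. By the Graph Minor Theorem, it defines every minor-closed class.

> **$\varphi$-Shrinking**
>
> **Input:** A family of $n$ colored disks and an integer $k$. Each disk has a list of at most $\kappa$ *options* with rational costs. An option either deletes the disk or gives it a specified radius, no larger than its present one.
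>
> **Task:** Apply an option to exactly $k$ disks so that the resulting disk graph satisfies $\varphi$, at minimum total cost, or report that this is impossible.

The radii are arbitrary, and the disks may be all open or all closed. The sentence may refer to the colors and to the index of the option applied to a disk. Trying $0,\dots,k$ solves the version with at most $k$ changes. In **$k$-Shrinking to $\mathcal F$**, the input consists of unit disks, at most $k$ of them may receive radius $\alpha$, and the result must belong to the class $\mathcal F$.

## 2 Overview of the Technical Results

### 2.1 Subexponential FPT Algorithms

**Theorem 1.** *Fix $\varphi\in\mathsf{FO{+}dp}$ and integers $\kappa,\Delta$. On disk graphs of maximum degree at most $\Delta$, $\varphi$-Shrinking is solvable in deterministic time $2^{O(\sqrt k)}n^{O(1)}$.*

The property need not be hereditary or monotone. In the model of [10], the degree bound is unnecessary whenever the target excludes a clique.

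**Theorem 2.** *Fix $0<\alpha<1$ and an $\mathsf{FO{+}dp}$-definable class $\mathcal F$ of bounded clique number, for example a proper minor-closed class. On arbitrary unit disk graphs, $k$-Shrinking to $\mathcal F$ is solvable in deterministic time $2^{O(\sqrt k)}n^{O(1)}$.*

For forests, this removes the factor $\log k$ from the exponent in [10]. For planar graphs and graphs of bounded genus as targets, we know of no earlier subexponential algorithm. The proof also applies to the classical operations.

**Theorem 3.** *Fix $\varphi\in\mathsf{FO{+}dp}$. In a weighted, colored planar graph, a cheapest set of $k$ vertices and edges whose deletion makes $\varphi$ true can be found, if one exists, in deterministic time $2^{O(\sqrt k)}n^{O(1)}$.*

All hidden constants, including the degree of the polynomial, depend on the fixed data and are very large.

**The method.** We redraw the graph using a circle packing in which the *faces* of the drawing also receive disks. In the new geometry, the $k$ unknown modifications can be separated recursively by rectangles. Each rectangle has a modification-free collar that can be described with $O(\sqrt k)$ bits.

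Many disjoint paths may still cross a collar. We delete vertices that are irrelevant for *all* modifications outside the collar, until a cut of size $O(\sqrt k)$ appears. We then show that the partial solutions behind this cut have only $2^{O(\sqrt k)}$ different behaviors.

Several ingredients have predecessors. Separators from circle packings appear in [18], and distance-sensitive separators in [2]. Restricting the ranges of quantifiers to create irrelevant vertices is an idea of Golovach, Stamoulis and Thilikos [13], as is combing a linkage [12]. We prove versions that need no flatness. Obtaining linear-size representatives from irrelevant vertices and protrusions [4] follows Baste, Sau and Thilikos [1].

### 2.2 Lower Bounds

**Theorem 4.** *There is a sentence $\varphi\in\mathsf{FO{+}dp}$ with the following property. Consider colored unit disks of maximum degree at most $4$, some of which have the option of expanding to radius $3/2$. Unless FPT = W[1], there is no $\varepsilon>0$ for which one can decide in time $2^{O(k^{1-\varepsilon})}n^{O(1)}$ whether $k$ expansions can make $\varphi$ true.*

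Section 8 also explains why, under standard assumptions, Theorem 1 cannot have a smaller power of $k$, allow unbounded degree, or cover all of MSO.

## 3 Outline

Section 4 introduces a model that contains all three algorithmic problems. Section 5 finds irrelevant vertices, Section 6 constructs the collars and cuts, and Section 7 gives the algorithm. Section 8 contains the lower bounds, and Section 9 lists open questions.

## 4 Preliminaries

**Linkages and grids.** A *linkage* is a family of vertex-disjoint paths. Two linkages are *equivalent* if they join the same pairs of ends.

**Proposition 1** ([21, 22]). *There is a function $f$ such that, in a graph of treewidth greater than $f(d)$, every linkage of at most $d$ paths is equivalent to one that misses some vertex. Disjoint paths between a fixed number of pairs, and rooted minors of fixed size, can be found in polynomial time.*

**Proposition 2** ([23]). *A planar graph of treewidth at least $6g$ has a $g\times g$ grid minor.*

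**Observation 1.** *Suppose that a graph has two families, each of $m$ disjoint connected sets, and every set of one family meets every set of the other. Then its treewidth is at least $m-1$.*

Indeed, the unions of one set from each family form a bramble of order at least $m$.

**Logic.** We add an isolated, unmodifiable vertex of a new color and relativize $\varphi$ to the other vertices. Thus all graphs are nonempty, and we may write
$$\varphi=\mathsf Q_1x_1\cdots\mathsf Q_qx_q\,\psi,$$
where $\psi$ is quantifier-free and its predicates involve at most $d$ paths. An *annotated graph* is a colored graph with vertex sets $Z_1,\dots,Z_q$, called *ranges*. It is *accepted* if it satisfies $\mathsf Q_1x_1\in Z_1\cdots \mathsf Q_qx_q\in Z_q\,\psi$. Initially, every range is the whole vertex set.

**Proposition 3** (see [6]). *Fix a quantifier rank, a finite set of colors and a number of boundary vertices. There are finitely many MSO types of such boundaried graphs, and the type is computable in polynomial time on graphs of bounded treewidth. Replacing a subgraph attached only at its boundary by one of the same type preserves all MSO sentences of that rank. This remains true if boundary vertices are identified.*

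**Tame instances.** A drawing of a graph is *tame* if every edge has at most $\rho$ crossings, where $\rho$ is a constant, and any two crossing edges have a common end or adjacent ends. Vertex deletion preserves tameness. The *star* of a vertex is the part of the drawing formed by the vertex and its incident edges.

A *tame instance* consists of a drawn colored graph $G$ and the following data.

- Every vertex has a *default* state of cost zero and at most $\kappa$ other states with costs. Some of the other states may delete the vertex.
- Every edge has a table saying for which states of its ends it is present. It is present when both ends are in the default state.

An *assignment* $\sigma$ of states defines a subgraph $G_\sigma$, in which the states are visible as colors. We require that the drawing of every $G_\sigma$ is tame. The *support* of $\sigma$ is the set of vertices not in the default state. We call $\sigma$ *feasible* if $G_\sigma$ is accepted.

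**The triangulation.** Place a node at every vertex and every crossing of $G$. Make the resulting plane graph connected by adding auxiliary edges between components, and take its barycentric subdivision on the sphere twice. This gives a simple triangulation $T$.

For $G'\subseteq G$, let $H(G')\subseteq T$ be the subgraph formed by the drawing of $G'$. We speak of *vertices* of $G$ and *nodes* of $T$. Fix a constant $\lambda$ such that any three edges of $G$ together contain fewer than $\lambda$ nodes, and any two nodes in the closure of a face of the drawing of $G$ are at distance less than $\lambda$ in $T$.

**Proposition 4** (circle packing theorem; see [14, 20]). *The nodes $t$ of $T$ can be represented by interior-disjoint disks $D_t$ whose tangency graph is $T$, with the three outer disks of radius $1$. All radii are at least $2^{-n^{O(1)}}$. Centers and radii can be approximated to within $\eta$ in deterministic time polynomial in $n$ and $\log(1/\eta)$.*

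From now on, $T$ is drawn with straight edges between the centers, and $G$ inherits this drawing. These disks are unrelated to the disks of a shrinking instance. Numerical precision is discussed at the end of Section 6.

## 5 Irrelevant Vertices

### 5.1 Combing a Linkage

**Lemma 1.** *Let $L$ be a linkage of at most $d$ paths in a graph, and let $\mathcal C$ be a family of disjoint connected sets. By contracting edges inside members of $\mathcal C$, deleting entire members, and deleting vertices outside all members, one can obtain a graph of treewidth at most $f(d)$ with a linkage that lifts to one equivalent to $L$.*

*Proof.* While the treewidth exceeds $f(d)$, take an equivalent linkage that misses a vertex $v$. If $v$ has a neighbor in its own member of $\mathcal C$, contract it into that neighbor. Otherwise, delete $v$. The linkage survives in both cases. ∎

**Definition 1 (Nest).** A *nest of depth $c$* in a graph $G$ is a partition of its vertices into *layers* $V_0,\dots,V_{c+1}$, together with connected sets $C_i\subseteq V_i$ for $1\le i\le c$. Every edge must lie within a layer or join consecutive layers, and $C_i$ must meet every path from $V_{i-1}$ to $V_{i+1}$. The layer $V_{c+1}$ is the *core*.

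A *variant* of $G$ is any annotated graph that contains $V_{\ge1}$ with the same colors, range memberships and incident edges. The nest persists in a variant, with all other vertices placed in $V_0$.

Let $[a,b]\subseteq[1,c]$. A *cut* of $[a,b]$ is a pair $(D,S)$ of an edge set and a vertex set, both strictly between layers $a$ and $b$, such that $S$ separates $V_{\le a}$ from $V_{\ge b}$ in $G-D$. Its *inner side* is the subgraph of $G-D$ induced by $S$ and the components of $G-D-S$ that meet $V_{\ge b}$. The inner side is the same in all variants.

**Lemma 2.** *There is a constant $c_0$ such that, for each interval $[a,a+c_0]\subseteq[1,c]$, one can compute in polynomial time $O(1)$ cuts with $|S|=O(1)$ and the following property. In every variant, every linkage of at most $d$ paths with ends in $V_{\le a}\cup V_{\ge a+c_0}$ is equivalent to one that avoids $D$ for one of these cuts.*

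*Proof.* Put $\nu=f(d)+1$ and $c_{\nu+1}=\nu+2$. For $t=\nu,\dots,0$, put $c_t=\nu!\,(2c_{t+1}+2\nu+7)$. All intervals below lie in $[a,a+c_0]$.

*The cuts.* Let $M_j$ be the subgraph induced by layers $j-\nu-2,\dots,j+\nu+2$, whenever these lie strictly inside the interval. Consider each $t\in\{0,\dots,\nu\}$ for which $M_j$ has $t$ disjoint paths between its two extreme layers. Choose a maximal set $D_{j,t}$ of edges between $V_j$ and $V_{j+1}$ whose deletion leaves $t$ such paths.

By maximality and Menger's theorem, at most $t$ vertices separate the extreme layers of $M_j-D_{j,t}$. Together with $D_{j,t}$, they form one of our cuts.

*Few crossings.* A *crossing* of $[x,y]$ is a subpath of the linkage that joins layers $x$ and $y$ and has its interior strictly between them. Distinct crossings have disjoint interiors.

Apply Lemma 1 to the given linkage and the sets $C_i$, and let $L$ be the lifted linkage. Every interval of length at least $\nu+2$ has at most $\nu$ crossings in $L$. Otherwise, the interiors of $\nu+1$ crossings and $\nu+1$ of the sets $C_i$ would satisfy Observation 1 in the minor, whose treewidth is less than $\nu$.

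*A stable interval.* Take the largest $t\le\nu+1$ such that some interval $J=[x,y]$ of length $c_t$ has at least $t$ crossings $P_1,\dots,P_t$. Then $t\le\nu$. Put $\beta=c_{t+1}$. Every subinterval of $J$ of length $\beta$ has exactly $t$ crossings, one in each $P_i$. This has two consequences.

1. When $P_i$ is traversed from layer $x$, it never visits a layer $z$ and later the layer $z-\beta$.
2. Every vertex of $L$ in layers $x+\beta,\dots,y-\beta$ lies on some $P_i$. Otherwise, following $L$ from that vertex to layer $x$ or $y$ would give an additional crossing.

*Rerouting.* Choose $t!$ indices $j$ for which the intervals $[j-\nu-3-\beta,\ j+\nu+3+\beta]$ are disjoint and lie in $J$. Fix one of them. Let $P_i'$ be the subpath of $P_i$ from its first vertex $u_i$ in layer $j-\nu-3$ to its last vertex $v_i$ in layer $j+\nu+3$. Put
$$M'=(M_j\cup P'_1\cup\dots\cup P'_t)-D_{j,t}.$$
By (1), $M'$ stays in the interval chosen for $j$. By (2) and the choice of $u_i,v_i$, it contains no vertex of $L$ outside the paths $P_i'$.

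Any set of fewer than $t$ vertices misses each of the following:

- some $P'_i$;
- one of the $t$ disjoint paths across $M_j-D_{j,t}$;
- some $C_l$ with $j-\nu-2<l<j$;
- some $C_{l'}$ with $j+1<l'<j+\nu+2$.

The beginning of $P'_i$ reaches $C_l$ without using $D_{j,t}$. The path across $M_j-D_{j,t}$ joins $C_l$ to $C_{l'}$, and the end of $P'_i$ joins $C_{l'}$ to $v_i$. Hence Menger's theorem gives $t$ disjoint paths in $M'$ from $\{u_i\}$ to $\{v_i\}$. They may permute the indices.

We obtain $t!$ permutations, in the order of the chosen intervals. Two of their $t!+1$ prefix products coincide, so some nonempty consecutive run has the identity as its product. Reroute $L$ at all indices of this run. The result is equivalent to $L$ and avoids $D_{j,t}$ for every $j$ in the run. ∎

### 5.2 Restricting the Quantifiers

Consider a graph with a bounded list of roots. A *pattern* is a graph on the roots. It is *realized* if its edges can be represented by internally disjoint paths with no root as an inner vertex. The realized patterns can be listed in polynomial time by Proposition 1. In the next lemma, ranges count as colors.

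**Lemma 3.** *Fix $r$ and let $J=[a,b]\subseteq[1,c]$ have length $2^rc_0$. One can compute in polynomial time a map $\tau_J$, with $O(1)$ values, on the tuples of any fixed length over $V_{\ge b}$, such that the following holds in every variant. If $\tau_J(\bar x)=\tau_J(\bar x')$, then*
$$\theta(\bar x,\bar y)\iff\theta(\bar x',\bar y)$$
*for all tuples $\bar y$ over $V_{\le a}$ and all formulas $\theta$ of quantifier rank at most $r$ whose predicates involve at most $d$ paths.*

*Proof.* For $r=0$, record the colors, equalities and adjacencies of $\bar x$. For each cut $(D,S)$ from Lemma 2, also record the patterns realized in its inner side with roots $\bar x$ and $S$. A disjoint-paths atom holds if and only if it holds after deleting one of the sets $D$. After that deletion, it depends on the inner side only through the recorded patterns.

For $r>0$, split $J$ into halves $J'=[a,e]$ and $J''=[e,b]$. Define
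$$\tau_J(\bar x)=\Big(\tau_{J''}(\bar x),\ \{\tau_{J'}(\bar x,z):z\in V_{\ge e}\}\Big).$$
Suppose that $z$ witnesses $\exists z\,\theta(\bar x,z,\bar y)$. If $z\in V_{<e}$, the first component shows that $z$ is also a witness for $\bar x'$. Otherwise, the second component supplies one. Boolean combinations are immediate. ∎

An *update* deletes one vertex and removes some vertices from the ranges.

**Lemma 4.** *There are constants $c,g_0$ with the following property. Suppose that we are given an annotated graph, a vertex set $Y$, a nest of depth $c$, and a $g_0\times g_0$ grid minor in the core whose branch sets all meet $Y$. Then one can compute in polynomial time an update inside $V_{\ge1}$ that deletes a vertex of $Y$ and does not change whether any variant is accepted.*

*Proof.* For $i=1,\dots,q$, we construct an interval $J_i=[a_i,b_i]$ of length $2^qc_0$ and a bounded set $W_i$ of *witnesses*. Choose $J_i$ to start no earlier than $b_{i-1}$, where $b_0=1$, and to have no earlier witness in its layers. Since there are boundedly many witnesses, $b_i$ can be kept bounded.

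Consider each tuple $\bar x$ of fewer than $i$ earlier witnesses in $V_{\ge b_i}$. For every value of $\tau_{J_i}(\bar x,z)$ with $z\in Z_i\cap V_{\ge b_i}$, put one such $z$ into $W_i$. Set
$$Z_i'=(Z_i\cap V_{<b_i})\cup W_i.$$

Each entry of a tuple in $Z'_1\times\dots\times Z'_{i-1}$ either lies in $V_{\le a_i}$ or is a witness in $V_{\ge b_i}$. Apply Lemma 3 to the formula $\mathsf Q_{i+1}x_{i+1}\in Z_{i+1}\cdots\mathsf Q_qx_q\in Z_q\,\psi$. For such a tuple, the formula takes the same set of truth values over $x_i\in Z_i$ as over $x_i\in Z'_i$. We may therefore replace $Z_1$ by $Z'_1$, then $Z_2$ by $Z'_2$, and so on, in every variant.

Now choose a further interval of length $c_0$, beyond $b_q$ and free of witnesses. For each of its cuts, root the inner side at $S$ and at the witnesses it contains. There are $O(1)$ pairs consisting of a cut and a realized pattern.

Start with a large subgrid containing no witness, and process these pairs in turn. Divide the current subgrid into $(f(d)+1)^2$ equal square blocks. In the inner side with the roots removed, apply Lemma 1 to these blocks and to the interiors of the paths realizing the pattern. Some block must be deleted, since otherwise the treewidth would exceed $f(d)$. Here $d$ is first increased to a constant bounding the number of edges of a pattern. Continue with the deleted block, which some realization avoids.

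For large $g_0$, we end with a branch set whose deletion destroys none of the patterns. Delete a vertex of $Y$ in it. This vertex lies in no $Z'_i$. By Lemma 2, its deletion preserves every atom on tuples from the new ranges, in every variant. ∎

### 5.3 Dealing with a Large Grid in the Drawing

**Lemma 5.** *There is a constant $g$ with the following property. Let $G'\subseteq G$ be annotated and tamely drawn, let $Y\subseteq V(G')$, and let $o$ be a point. Suppose that $H(G')$ has a $g\times g$ grid minor in which every branch set meets the star of a vertex of $Y$. One can compute in polynomial time*

- *a cycle of the minor model that bounds a closed disc $\Lambda$ with $o\notin\Lambda$,*
- *a set $U$ of vertices whose stars lie in $\Lambda$, and*
- *an update inside $U$ that deletes a vertex of $Y$.*

*The update does not change the acceptance of any annotated graph that contains $U$ with the same colors, range memberships and incident edges as $G'$.*

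*Proof.* For a connected subgraph $\Gamma\subseteq H(G')$, let $K(\Gamma)$ be the set of vertices whose stars meet $\Gamma$. By tameness, the vertices whose stars contain a given point induce a connected subgraph. Hence $K(\Gamma)$ is connected. If $\lambda$ disjoint cycles of $H(G')$ separate $\Gamma$ from $\Gamma'$, then $K(\Gamma)$ and $K(\Gamma')$ are disjoint.

Every interior rectangular ring of the grid gives a cycle of the model that separates the branch sets inside the ring from those outside it. Three well-separated subgrids therefore lie in disjoint discs on the sphere. One of these discs, $\Lambda$, avoids both $o$ and infinity. Number its concentric cycles from the outside inward.

Let $\Lambda_i$ be the closed disc bounded by cycle $4\lambda i$. Let $V_0$ consist of the vertices outside $\Lambda_1$, let $V_i$ consist of those in $\Lambda_i\setminus\Lambda_{i+1}$, and let the core consist of those in $\Lambda_{c+1}$. Take $C_i=K(\Gamma_i)$, where $\Gamma_i$ is cycle $4\lambda i+2\lambda$. A path from $V_{i-1}$ to $V_{i+1}$ meets $\Gamma_i$ as a curve, so it contains a vertex of $C_i$. Thus we have a nest. Put $U=V_{\ge1}$.

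At least $\lambda$ rings inside $\Lambda_{c+1}$, choose a $g_0\times g_0$ array of square blocks of the grid, with sides and gaps of length $2\lambda+3$. Join neighboring blocks by straight connectors between the middles of their facing sides. Any two of these objects are separated by $\lambda$ cycles, except for a connector and one of its own blocks.

Applying $K$ to these objects gives a $g_0\times g_0$ grid minor in the core, with a vertex of $Y$ in every branch set. Lemma 4 completes the proof. ∎

## 6 Circle Packings and Small Cuts

Distances in the plane are now measured in the maximum norm. We write $B(p,r)$ for the closed square of radius $r$ about $p$, and $\ell(Q)$ for the side length of a square $Q$. We assume $1\le k\le n$.

### 6.1 Boxes

Let $R_0$ be a square of side $8$ with integer corners that contains the packing at distance at least $1$ from its boundary. A *split* of a rectangle with longer side $s$ cuts that side perpendicularly in its middle third. The coordinate of the cut must be a multiple of the largest power of two not exceeding $s/(200k)$.

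A rectangle is *admissible* if it contains a vertex of $G$ and arises from $R_0$ by repeatedly splitting rectangles that contain at least two vertices. Admissible rectangles have aspect ratio at most $3$. They occur at polynomially many scales, with $nk^{O(1)}$ rectangles at each scale.

**Definition 2 (Box).** Fix a large constant $C$. A *box* consists of an admissible rectangle $R$, with longer side $s$, and a set $\mathcal Q$ of closed dyadic squares covering $\partial R$. Its *collar* is $N=\bigcup\mathcal Q$. We require the following.

1. The squares have side at most $2s$ and distance at most $s$ from $R$. Together with their dyadic ancestors of side at most $2s$, they number at most $C\sqrt k$.
2. The *margin* $\mu(p)=\frac13\operatorname{dist}(p,\mathbb R^2\setminus N)$ satisfies $\mu(p)\ge\ell(Q)/27$ for all $Q\in\mathcal Q$ and $p\in Q\cap\partial R$.

By (1), $\mathcal Q$ is described by $O(1)$ quadtrees with $O(\sqrt k)$ nodes in total. So there are $2^{O(\sqrt k)}n^{O(1)}$ boxes, and they can be listed in that time. By (2), every square contributes $O(1)$ to the following integral:
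$$\int_{\partial R}\frac{1}{\mu}=O(\sqrt k).\tag{1}$$

**Lemma 6.** *For every nonempty set $X$ of at most $k$ vertices, there is a rooted tree of boxes, with rectangles $R_a$ and collars $N_a$, such that:*

1. *The root has rectangle $R_0$, and every leaf rectangle contains exactly one vertex. The children of any other box correspond to those parts of a split that meet $X$.*
2. *No collar meets $X$.*
3. *If $b$ is not a descendant of $a$, then $N_b\cap R_a\subseteq N_a$.*

*Proof.* Write $d_X(p)=\operatorname{dist}(p,X)$.

*The rectangles.* Consider a rectangle $R$ with longer side $s$. Distinguishing whether $d_X\ge s/\sqrt k$, we get
$$\iint_R\frac1{d_X}\le s^2\cdot\frac{\sqrt k}{s}+k\cdot\frac{8s}{\sqrt k}=9s\sqrt k.$$
Choose a random cutting segment in the middle fifth of the longer side. With probability at least $1/2$, the integral of $1/d_X$ along it is at most $90\sqrt k$. With probability at least $9/10$, its distance from $X$ is at least $s/(100k)$.

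Take a segment with both properties and round its coordinate to obtain a split. This at most doubles the integrand. Splitting recursively gives a tree as in (1). Every side of a rectangle lies in a cutting segment or in $\partial R_0$, so $\int_{\partial R}1/d_X=O(\sqrt k)$ for every rectangle of the tree.

*The collars.* Let $\mathcal W$ be the Whitney decomposition of $\mathbb R^2\setminus X$, consisting of the maximal dyadic squares $Q$ with $\operatorname{dist}(Q,X)\ge\ell(Q)$. On such a square, $\ell(Q)\le d_X<4\ell(Q)$. Assign to $R$ the set
$$\mathcal Q=\{Q\in\mathcal W:\operatorname{dist}(Q,\partial R)\le\ell(Q)/2\}.$$
Property (2) is immediate. For (3), note that $\partial R_b$ misses the interior of $R_a$. A square meeting $R_a$ is therefore at least as close to $\partial R_a$ as to $\partial R_b$.

It remains to check Definition 2. Since $R$ meets $X$, each $Q\in\mathcal Q$ satisfies $\ell(Q)\le\ell(Q)/2+s$, so $\ell(Q)\le2s$. Let $Q$, of side $\ell\le2s$, be a member of $\mathcal Q$ or an ancestor of one. Within distance $\ell$ of $Q$, there is an arc of $\partial R$ of length $\ell$ on which $d_X\le6\ell$. A point lies on $O(1)$ such arcs per scale. Hence the number of these squares is at most
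$$\int_{\partial R}\ \sum_{\text{dyadic }\ell\ge d_X/6}O(1/\ell)=O\Big(\int_{\partial R}\frac1{d_X}\Big)=O(\sqrt k).$$

Finally, let $p\in\partial R$. Every point of $B(p,d_X(p)/9)$ lies in a Whitney square of side greater than $2d_X(p)/9$, and that square belongs to $\mathcal Q$. Thus $\mu(p)\ge d_X(p)/27$. ∎

### 6.2 Cutting Along a Collar

**Lemma 7.** *Given a box, one can compute in polynomial time an annotated induced subgraph $G^\circ$ of $G$ and a partition $(\mathit{In},S,\mathit{Out})$ of the nodes of $H(G^\circ)$ such that:*

1. *If the support of $\sigma$ avoids $N$, then $G_\sigma$ is accepted if and only if $G^\circ_\sigma$ is accepted.*
2. *We have $|S|=O(\sqrt k)$, and no edge joins $\mathit{In}$ to $\mathit{Out}$. The nodes of $\mathit{In}$ lie in $R\cup N$, and those of $\mathit{Out}$ lie outside $R$.*
3. *Some unbounded path-connected set $\Omega$ contains the open disks of $S\cup\mathit{Out}$ and avoids the closed disks of $\mathit{In}$.*

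*Proof.* **The annulus.** For $p\notin R$, let $\bar p$ be its coordinatewise projection onto $R$. Define
$$\bar\mu(p)=\mu(\bar p),\qquad h(p)=\|p-\bar p\|/\bar\mu(p),$$
and put $h=0$ on $R$. We call $h(p)$ the *level* of $p$. It grows linearly along each ray of points with the same projection. Hence its positive level sets are nested closed polygonal curves, and $A=\{1\le h\le2\}$ is an annulus contained in $N$.

The function $\bar\mu$ is $1$-Lipschitz. Consequently, for $p\in A$ and $\eta\le1/4$,
$$\|p-p'\|\le\eta\,\bar\mu(p)\ \Longrightarrow\ |h(p)-h(p')|\le4\eta.\tag{2}$$

Put $m=12g+2$, $\delta=1/(20(m+1))$, and $h_i=1+i/(m+1)$ for $1\le i\le m$. The $i$-th *stripe* is $\{|h-h_i|\le\delta\}$. A vertex is *deletable* if its star in $G$ meets no stripe. Let $I$ and $O$ be the sets of nodes whose disks meet $\{h<1\}$ and $\{h>2\}$, respectively. All other disks lie in $A$.

**Thinning.** Start with $G^\circ=G$. Suppose that $H(G^\circ)-(I\cup O)$ has a $g\times g$ grid minor in which every branch set meets the star of a deletable vertex. Then apply Lemma 5 with $o\in R$, and repeat. The condition can be tested by guessing one root in each branch set.

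The disc $\Lambda$ has its boundary in $A$ and avoids $o$, so it lies in $A\subseteq N$. Thus $U$ and its neighbors are in the default state under every assignment considered in (1). This proves (1). The drawing inside the stripes is never changed.

We will show that, at the end, $H(G^\circ)$ has only $O(\sqrt k)$ disjoint paths from $I$ to $O$.

**Obstacles.** Let $A'=\{h_1\le h\le h_m\}$. For $p\in A'$, put $B_p=B(p,\delta\bar\mu(p)/4)$. By inequality (2), the level differs from $h(p)$ by at most $\delta$ on $B_p$.

Choose a maximal set of points $z\in A'$ for which the squares $B(z,\delta\bar\mu(z)/8)$ are disjoint. Each such square contributes $\Omega(1)$ to the integral of $\bar\mu^{-2}$ over $A$. By equation (1),
$$\iint_A\bar\mu^{-2}=O\Big(1+\int_{\partial R}\frac1\mu\Big)=O(\sqrt k).$$
So there are $O(\sqrt k)$ chosen points. Put $Q_z=B(z,\delta\bar\mu(z))$. By maximality and the Lipschitz property, every $B_p$ lies in some $Q_z$ with $\bar\mu(z)\le2\bar\mu(p)$. Even after doubling, $Q_z$ lies in $A$.

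If a packing disk $D_t$ meets $Q_z$ and has diameter at least $\ell(Q_z)/(100(\lambda+1))$, call the disk *big* and call $D_t\cap Q_z$ an *obstacle*. An area argument gives $O(1)$ obstacles per square, hence $O(\sqrt k)$ in total. Each obstacle is a connected subset of $A$.

Let $p\in A'$ lie on the drawing of $G$, so that $p$ lies in some disk $D_t$. Call $p$ *clean* if, for each such $t$, all disks at distance at most $\lambda$ from $t$ in $T$ lie in $B_p$. If $p$ is not clean, follow a shortest path of $T$ toward a disk that leaves $B_p$, and stop at the first disk exceeding the diameter threshold. This joins $p$ to an obstacle by a curve in $A$ that passes through at most $\lambda+1$ disks.

**A clean region.** Suppose that there are more than $C'\sqrt k$ disjoint $I$–$O$ paths, for a large constant $C'$. We may assume that their inner nodes avoid $I\cup O$. Discard the paths that use a big disk. The end disks of the remaining paths then miss every $Q_z$.

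Adjust each remaining path inside its two end disks so that it becomes an arc across $A$, and call this arc a *rail*. The rails are disjoint, avoid the obstacles, and divide $A$ into cyclically ordered sectors. Choose $m$ consecutive rails with no obstacle between them or in the next $\lambda+2$ sectors on either side. Let $\Xi$ be the closed region between the first and the last chosen rail.

Every disk meets at most one rail. A curve through $\lambda+1$ disks therefore cannot reach an obstacle from $\Xi$ within $A$. Hence every point of the drawing of $G$ in $\Xi\cap A'$ is clean.

**Connections inside the stripes.** The curve $\{h=h_i\}$ contains an arc in $\Xi$ from the first chosen rail to the last. This arc meets all $m$ rails.

Let $F$ be a face of the original drawing met by the arc. The arc contains a point $p\in\partial F$, and $p$ is clean. By the choice of $\lambda$, the disks of all nodes in the closure of $F$ lie in $B_p$. The three outer disks are too large for this, so $F$ is bounded and lies in $B_p$.

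Replace the passage of the arc through each outermost such face by a detour along its outer boundary. No rail lies in a hole of the face, since a rail leaves $B_p$ without crossing $F$. We obtain a connected subgraph $L_i$ of $H(G)$ that lies in the $i$-th stripe and meets all $m$ rails. As the stripes were not changed, $L_i\subseteq H(G^\circ)-(I\cup O)$.

**Finding another grid.** Call a node of a chosen rail *special* if its disk contains a point of that rail at one of the levels $(h_i+h_{i+1})/2$. This point is clean, so every vertex whose star contains the node is deletable.

Remove the two end nodes of each chosen rail, and cut the rest into subpaths with exactly one special node each. A subpath whose special node lies between stripes $i$ and $i+1$ can meet only $L_i$ and $L_{i+1}$. Grow the subpaths along the graphs $L_i$ until they partition the union into connected parts, and contract the parts.

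In the resulting planar graph, the $m$ rails are disjoint, and so are $L_1,L_3,L_5,\dots$. By Observation 1, the treewidth is at least $m/2-1=6g$. Proposition 2 gives a $g\times g$ grid minor with a special node in every branch set. This contradicts the termination of the thinning.

**The partition.** Let $S$ be a minimum $I$–$O$ separator in $H(G^\circ)$. By Menger's theorem, $|S|=O(\sqrt k)$. Let $\mathit{Out}$ be the union of the components of $H(G^\circ)-S$ that meet $O$, and let $\mathit{In}$ be the union of the other components. This gives (2).

Let $\Omega$ consist of $\{h>2\}$, the open disks of $S\cup\mathit{Out}$, and the tangency points among these disks. By minimality, every node of $S$ has a path to $O$ whose other nodes lie in $\mathit{Out}$. So $\Omega$ is path-connected, and (3) follows. ∎

**Precision.** All radii and margins are at least $2^{-n^{O(1)}}$, so Proposition 4 gives approximations whose error is negligible in comparison. In Lemma 6, and for membership in $R$ and $N$, we use fixed rational approximations of the centers. This does not affect Lemma 7, because $A$ is separated by a margin from both $R$ and the complement of $N$.

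The algorithm uses the packing in only two other ways. First, it needs the deletable vertices. It suffices to recognize those whose stars stay at level distance at least $5\delta$ from every $h_i$. Second, it needs $I$ and $O$. Move the thresholds $1$ and $2$ by less than $\delta$, so that they differ by at least $1/n^{O(1)}$ from the minimum and the maximum of $h$ on every disk. The approximations then determine $I$ and $O$ exactly. Obstacles and rails occur only in the analysis.

## 7 Subexponential FPT Algorithms

### 7.1 Representative Families

**Lemma 8.** *Consider colored graphs with distinct ports $b_1,\dots,b_w$ whose treewidth, after adding the path $b_1\cdots b_w$, is bounded by a constant. For each fixed quantifier rank, one can assign them signatures of $O(w+1)$ bits in polynomial time. Graphs with equal signatures can replace one another, when attached at their ports, without affecting MSO sentences of that rank.*

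*Proof.* Compute a binary tree decomposition of bounded width of the graph with the added path. Mark the root, a bag for each port and a bag for each path edge. Close the marked set under least common ancestors. There are $O(w+1)$ marked bags. The rest of the decomposition consists of $O(w+1)$ pieces, each attached to at most two marked bags.

Order the vertices in every marked bag, and record:

- the tree formed by the marked bags;
- the colored graph on each marked bag, with its ports and directed path edges;
- the equalities between consecutive marked bags;
- the MSO type of each piece, with its attachment bags as boundary.

This is a tree of size $O(w+1)$ over a fixed alphabet, so it can be encoded with $O(w+1)$ bits. The directed path determines the numbering of the ports. If two graphs have the same record, their pieces can be exchanged one at a time by Proposition 3. ∎

For assignments $y,z$ with disjoint supports, $y+z$ denotes their union.

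**Lemma 9.** *Fix a box, and let $\mathcal Y$ be a family of assignments with supports of size at most $k$ in $R\setminus N$. In time $|\mathcal Y|\,2^{O(\sqrt k)}n^{O(1)}$, one can compute a subfamily $\mathcal Y'$ of size $2^{O(\sqrt k)}$ with the following property.*

*Suppose that $y\in\mathcal Y$, the support of $z$ avoids $R\cup N$, and $y+z$ is feasible. Then $y'+z$ is feasible for some $y'\in\mathcal Y'$ with the same support size as $y$ and no greater cost.*

*Proof.* Apply Lemma 7.

*Encoding.* In $H(G^\circ_\sigma)$, mark the nodes that are vertices of $G$, and give them their colors, states and range memberships. Mark each crossing, and color its neighbors $1$ or $2$ according to the edge on which they lie. Edges of $G$ have bounded length in $T$, so a fixed first-order formula recovers adjacency. Acceptance of $G^\circ_\sigma$ is therefore a fixed MSO property of this colored plane graph.

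Let $B$ consist of the vertices in $S$ and the ends of the edges that have an inner node in $S$. Then $|B|=O(\sqrt k)$. Let $H_{\rm in}$ have node set $\mathit{In}\cup S$ and all edges of $H(G^\circ)$ with an end in $\mathit{In}$. The part of the encoding on $H_{\rm in}$ depends only on the states of vertices in $\mathit{In}\cup B$. The remaining part depends only on the states in $\mathit{Out}\cup B$.

*Ports.* The set $\Omega$ meets $H_{\rm in}$ only in the open disks of $S$. Inside such a disk, $H_{\rm in}$ consists of radii, so every face meeting the disk is incident with its center. It follows that $S$ lies in one component of the incidence graph between $S$ and the faces of $H_{\rm in}$.

We can therefore draw a tree with $O(|S|)$ edges that contains $S$ and otherwise avoids $H_{\rm in}$. Cut the sphere along this tree. Each node of $S$ is split into one *port* for each corner of the tree at that node. We get $w=O(\sqrt k)$ ports on a common face. Number them in their order along this face. If $|S|\le1$, simply take $S$ as the set of ports. This construction does not depend on any assignment.

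*Signatures.* Consider $y\in\mathcal Y$ and a choice $\beta$ of states on $B$ that agrees with $y$ on $B\cap R$. Let $\sigma$ equal $y$ on $R$, equal $\beta$ on $B$, and be default elsewhere.

While $H(G^\circ_\sigma)[\mathit{In}]$ has a $g\times g$ grid minor, apply Lemma 5 with $Y$ the set of all vertices. The boundary of $\Lambda$ avoids the connected unbounded set $\Omega$, so $\Lambda$ contains no node of $S\cup\mathit{Out}$. Thus the updates affect only the part of the encoding on $\mathit{In}$. They are valid for every assignment that agrees with $\sigma$ on $\mathit{In}\cup B$.

Take what remains of the cut-open graph, and add the path through the ports. The result is planar, with all ports on one face. It has no very large grid minor. Indeed, as in the proof of Lemma 5, some $g\times g$ subgrid would be separated from that face by a cycle, and would lie in $\mathit{In}$. Its treewidth is therefore bounded, and Lemma 8 gives a signature for $(y,\beta)$.

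For each choice of $\beta$, support size and signature, keep one cheapest $y$. This leaves $2^{O(\sqrt k)}$ assignments.

*Correctness.* Let $y,z$ be as in the statement, and let $\beta$ be the restriction of $y+z$ to $B$. Let $y'$ be the assignment kept for $(y,\beta)$. The support of $z$ avoids $\mathit{In}$, and the supports of $y$ and $y'$ avoid $\mathit{Out}$. Both $y+z$ and $y'+z$ restrict to $\beta$, and their supports avoid $N$.

Hence the thinning and the subsequent updates preserve acceptance for both assignments. After these updates, the two encodings differ only in inner parts with equal signatures. So $y'+z$ is feasible. ∎

### 7.2 Conclusion of the Algorithm

**Theorem 5.** *In a tame instance, a cheapest feasible assignment with support of size exactly $k$ can be found, if one exists, in deterministic time $2^{O(\sqrt k)}n^{O(1)}$.*

*Proof.* A given assignment can be tested for feasibility in polynomial time by Proposition 1. This settles $k=0$. For $k\ge1$, process all boxes in order of increasing area of $R$, and compute a table for each.

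1. If $R$ contains one vertex, store all assignments supported in $R\setminus N$.
2. Otherwise, consider all splits of $R$ and all boxes on their two parts. Form the assignments $y_1+y_2$, where $y_i$ is either default everywhere or belongs to the table of a box on the $i$-th part.
3. Discard the assignments whose support meets $N$ or has size greater than $k$. Reduce the remaining family by Lemma 9, and store the result.

Finally, return the cheapest feasible assignment with support of size $k$ in the tables of the boxes on $R_0$. There are $2^{O(\sqrt k)}n^{O(1)}$ boxes, and each table has $2^{O(\sqrt k)}$ entries. This gives the running time.

For correctness, take an optimal assignment and apply Lemma 6 to its support. Visit the tree in postorder, maintaining an optimal assignment with three properties:

- its support avoids the collar of every unvisited box;
- its restriction to each maximal visited box belongs to the table of that box;
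- outside the visited rectangles, it equals the original assignment.

When box $a$ is visited, the restriction to $R_a$ is among the assignments generated for $a$, and it is not discarded. By Lemma 9, we can replace it by a stored assignment without losing optimality. The replacement is supported in $R_a\setminus N_a$. By Lemma 6(3), it also avoids the collars of all unvisited boxes.

The three properties are thus maintained. After the root is visited, its table contains an optimal assignment. ∎

### 7.3 Disk Graphs and Planar Graphs

*Proof of Theorem 1.* As in [10], we use the real RAM model to handle the input disks. Take the options as states, and draw each edge as the segment between the two centers.

Under any assignment, the segment of a present edge is covered by the two current disks at its ends. If two such segments meet, a common point therefore lies in an end disk of each. So the edges have a common end or adjacent ends. In particular, each edge meets at most $2\Delta^2$ others.

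To remove degeneracies, perturb the drawing so slightly that disjoint segments stay disjoint. The instance is tame, and Theorem 5 applies. ∎

*Proof of Theorem 2.* Suppose that no graph in $\mathcal F$ contains $K_t$. Partition the plane into squares of side $\alpha/2$. If one square contains $t$ centers, these form a clique after any shrinking, and the answer is no. Otherwise, the maximum degree is $O(t/\alpha^2)$, and Theorem 1 applies. ∎

*Proof of Theorem 3.* Subdivide every edge by a vertex of a new color, whose deletion represents deletion of the edge. Relativize $\varphi$ to the original vertices, and express adjacency through the subdividing vertices. The disjoint-paths predicates are unchanged. A drawing without crossings is tame, so Theorem 5 applies. ∎

## 8 Lower Bounds

### 8.1 Expanding Instead of Shrinking

*Proof of Theorem 4.* We reduce from Grid Tiling, which is W[1]-hard parameterized by $m$ [7]. The input is an $m\times m$ array of tiles, each with a set of allowed pairs of $b$-bit strings. The task is to choose one pair per tile so that vertical neighbors agree in the first string and horizontal neighbors agree in the second. We may assume that $m,b\ge2$ and that the input size is at least $2^b$.

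**Construction.** Rotate the array by $45$ degrees, and give each tile an axis-parallel rectangle. Join each pair of neighboring tiles by $b$ disjoint paths, called *wires*. A wire runs vertically through the full height of both rectangles and ends just beyond them. Wires from upper neighbors enter at the top, and wires from lower neighbors enter at the bottom, so no wires need to cross. In each tile, mark one wire end as its *anchor*.

For each allowed pair of a tile, place a horizontal *row* across its wires. The row meets each wire at a *junction*. The junction on the $i$-th wire toward a neighbor is colored by the $i$-th bit of the string on which the two tiles must agree. Junctions and anchors also receive the chessboard color of their tile. Between consecutive junctions of a row, place two short pendant paths with a gap between their tips. The gap contains an isolated *switch*.

Realize the wires and pendant paths by unit disks centered on the lattice $\frac32\mathbb Z^2$, keeping unrelated parts apart. Each gap has length $9/2$, with its switch at the midpoint. Only switches may expand. At radius $3/2$, a switch meets exactly the two tips. The construction has polynomial size and maximum degree at most $4$.

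Call a junction *active* if a switch next to it in its row is expanded. The sentence $\varphi$ states the following.

1. All switches next to an active junction are expanded.
2. For every anchor, there is an active junction $x$ of the same chessboard color with this property: after $x$ is removed, the component of the anchor is adjacent to $x$ and contains no active junction.
3. Two active junctions $x,y$ have the same bit if, after their removal, some component adjacent to both contains neither an active junction nor a switch.

Connectivity after removing named vertices is expressed by adding one-vertex paths to a $\mathsf{dp}$ predicate. So $\varphi$ is a fixed sentence of $\mathsf{FO{+}dp}$. Let $k$ be the total number of switches in one row of each tile. Then $k\le4bm^2$.

**Correctness.** Condition (1) forces the expanded switches to form complete rows. A path from an anchor cannot reach another wire without passing an active junction. Condition (2) therefore forces an active row in every tile, and the budget allows exactly one.

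Every wire then has exactly two active junctions. Condition (3) says precisely that their bits agree. Conversely, expanding the rows of a valid tiling satisfies all three conditions.

Finally, $(bm^2)^{1-\varepsilon}\le b+m^{O(1/\varepsilon)}$, as one sees by distinguishing whether $b\ge m^{2/\varepsilon}$. An algorithm with running time $2^{O(k^{1-\varepsilon})}n^{O(1)}$ would thus solve Grid Tiling in FPT time. ∎

### 8.2 The Other Hypotheses

**The exponent.** A 3-CNF formula with $M$ clauses reduces to Vertex Cover on $O(M^2)$ unit disks of bounded degree [3]. Replacing $\sqrt k$ by $k^{1/2-\varepsilon}$ in Theorem 1 would therefore solve 3-SAT in time $2^{O(M^{1-2\varepsilon})}$. The recently announced refutations of the Exponential Time Hypothesis give only slightly subexponential algorithms, and a bound of this strength is still considered unlikely [19].

**The degree.** An option that leaves the radius unchanged marks a disk. So $\varphi$-Shrinking contains Dominating Set, which is W[1]-hard on unit disk graphs of unbounded degree [16].

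**The logic.** MSO expresses 3-colorability, which is NP-hard on unit disk graphs [5]. Every 3-colorable unit disk graph has bounded degree. Thus the MSO version of Theorem 1 would imply P = NP, already for $k=0$.

## 9 Conclusion and Future Research

Shrinking $k$ disks admits a square-root exponent for all of $\mathsf{FO{+}dp}$ on disk graphs of bounded degree, and for every proper minor-closed target on arbitrary unit disk graphs. The following questions remain open.

- **Continuous radii.** Our lists of options have bounded size. Can the interval model of [9] or the continuous costs of [10] be handled in subexponential time for a comparable range of targets?
- **Expanding and moving.** Theorem 4 leaves room for running time $2^{O(\sqrt{k\log n})}n^{O(1)}$. Is this attainable for all local operations that keep the degree bounded?
- **Richer logics.** Does Theorem 1 extend to the logic $\mathsf{CMSO/tw{+}dp}$ of [24]? Apart from MSO-definability and polynomial-time evaluation, our algorithm uses the logic only through Lemma 5.
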